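\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Irreducible reduction of dynatomic curves in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_1(n)$ and $Y_0(n)$ be the dynatomic curves of the family $x^m+c$. For $m=2$, it is known that $Y_0(n)$ is geometrically irreducible modulo an odd prime that divides its ramification discriminant exactly once. We prove irreducibility for every $m\geq 2$, every $n\geq 16$ and every prime $p\nmid m$ at which the discriminant has valuation less than $n/4$, or less than $\sqrt p$ up to a logarithmic factor. We also bound the degrees and the number of the components of a reducible reduction, and we show that bad primes need not divide the discriminant exactly once. The proofs use expansions at infinity, Fourier analysis on itineraries, and a determinant estimate.
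\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the irreducible components of dynatomic curves in positive characteristic.

Fix $m\geq 2$ and let $f(x)=x^m+c$. The polynomial
\[
\Phi_n(x,c)=\prod_{d\mid n}\bigl(f^d(x)-x\bigr)^{\mu(n/d)}\in\ZZ[x,c]
\]
defines a plane curve $Y_1(n)$, whose general point is a parameter $c$ together with a point of exact period $n$. The map $\sigma\colon(x,c)\mapsto(f(x),c)$ is an automorphism of $Y_1(n)$, and the quotient is denoted $Y_0(n)$. The finite branch points of $Y_0(n)$ over the $c$-line are the roots of a polynomial $\Delta_{n,n}\in\ZZ[c]$. We write $D_{n,n}$ for its discriminant.

Both curves are irreducible in characteristic $0$ (\cite{Bousch}, \cite{LS}, \cite{Morton}). Morton \cite[Theorem 15]{Morton} proved that this persists modulo primes that do not divide a certain discriminant. Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West \cite{DKOPRW} took up the primes that do divide it. They showed that $Y_0(n)$ has singular reduction at $p\nmid m$ when $\ord_pD_{n,n}=1$. For $m=2$, they used the combinatorics of the Mandelbrot set to show that this reduction is still geometrically irreducible \cite[Theorem B]{DKOPRW}. Doyle and Poonen \cite{DP} later proved uniform boundedness of preperiodic points over function fields without deciding irreducibility. Along the way they showed that, in a fixed characteristic, only finitely many components have a given degree over the $c$-line.

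Here we extend the irreducibility theorem of \cite{DKOPRW} to all degrees $m$ and to unbounded valuations. The Mandelbrot set is replaced by a study of the periodic points near $c=\infty$.

The results are stated in \S\ref{Ssummary}, and \S\ref{Sprelim} collects the background. In \S\ref{Ssmall} we show that a proper component cannot have small degree compared with $p$. In \S\ref{Sdisc} we relate the components to $D_{n,n}$ and prove the main theorem. In \S\ref{Scount} we bound the number of components, and in \S\ref{Sbad} we construct new primes of bad reduction.

\section{Organization and summary of main results}\label{Ssummary}

Throughout, $p$ is a prime not dividing $m$, and $k=\overline{\FF}_p$. We abbreviate
\[
\Lambda=\log_2(64p).
\]
The \emph{degree} of a component of $Y_1(n)_k$ means its degree over the $c$-line.

\subsection{Irreducible reduction}

The main result is the following.

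\begin{thmx}[\S\ref{Sdisc}]\label{TA}
Let $m\geq 2$, $n\geq 16$ and $p\nmid m$. If
\[
\ord_pD_{n,n}<\max\left\{\frac n4,\ \frac{\sqrt p}{9\Lambda^3}\right\},
\]
then $Y_0(n)$ is geometrically irreducible modulo $p$.
\end{thmx}

\begin{rem}
Theorem B of \cite{DKOPRW} treats $m=2$ and $\ord_pD_{n,n}=1$, for all $n$. If $p\nmid n(m-1)$, the conclusion of Theorem \ref{TA} passes to $Y_1(n)$ by \cite[Theorem D]{DKOPRW}. For large $n$, the term $n/4$ can be increased; see Remark \ref{Rsharper}.
\end{rem}

\subsection{The components of a reducible reduction}

The next two theorems make no assumption on $D_{n,n}$. The first supplies the second term in Theorem \ref{TA}, and its bound depends on neither $m$ nor $n$.

\begin{thmx}[\S\ref{Ssmall}]\label{TB}
Let $m\geq 2$, $n\geq 1$ and $p\nmid m$. If $Y_1(n)$ is geometrically reducible modulo $p$, then each of its components has degree greater than $4\sqrt p/(9\Lambda^2)$.
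\end{thmx}

\begin{rem}
The smallest component of a reducible reduction has degree at most $m^n/2$. So $Y_1(n)$ is geometrically irreducible modulo all primes $p>m^{(2+o(1))n}$, whether or not they divide the discriminant. The proof does not use irreducibility in characteristic $0$, and therefore gives an algebraic proof of it.
\end{rem}

\begin{thmx}[\S\ref{Scount}]\label{TC}
Let $\eps>0$. There is a constant $C=C(m,\eps)$ such that the following hold for all $p\nmid m(m-1)$.
\begin{enumerate}
\item For every $N\geq1$, at most $CN^{2+\eps}$ periodic points of $f$ have degree at most $N$ over $k(c)$.
\item For every $n$, the curve $Y_1(n)_k$ has at most $Cm^{(1/2+\eps)n}$ irreducible components.
\end{enumerate}
\end{thmx}

\begin{rem}
One would most like to know exactly which pairs $(n,p)$ give irreducible reduction. The results here fall short of this. In particular, they do not prove irreducibility for all $n$ at any one prime.
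\end{rem}

\subsection{Bad reduction}

For $m=2$, it is observed in \cite[\S2.1]{DKOPRW} that the odd bad primes of $Y_0(n)$ found for $n\leq 8$ all divide $D_{n,n}$ exactly once. The authors point out the consequences if this were always so. It is not always so.

\begin{thmx}[\S\ref{Sbad}]\label{TD}
Let $m=2$ and let $p$ be an odd prime. There are infinitely many $n$ for which $Y_0(n)$ has singular reduction modulo $p$ and $\ord_pD_{n,n}\geq2$.
\end{thmx}

\section{Preliminaries}\label{Sprelim}

Let $\bmu_m$ be the group of complex $m$-th roots of unity. We fix a prime $\mfp$ of $\ZZ[\bmu_m]$ above $p$ and an embedding of its residue field in $k$, and we use them to view $\bmu_m$ inside $k$.

\subsection{Itineraries}

The description in this subsection is standard; compare \cite[Lemma 1]{Morton} and \cite[Lemma 4.2]{DP}. Put
\[
t^m=-c,\qquad u=t^{1-m},\qquad L=k((1/t)),\qquad O=k[[1/t]].
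\]
For an element of $L$, $\deg$ denotes the degree in $t$. For $\eps\in\bmu_m$, the binomial series
\[
\phi_\eps(y)=\eps t\,(1+y/t^m)^{1/m}
\]
is a branch of $f^{-1}$ on the disc $B=tO$. It maps $B$ into $B$, it lowers the degree of differences by $m-1$, and $\phi_\eps(y)/t$ has residue $\eps$. For a word $w=w_0\cdots w_{j-1}$ in $\bmu_m$, let
\[
B_w=\phi_{w_0}\circ\cdots\circ\phi_{w_{j-1}}(B).
\]
Each infinite sequence $s=s_0s_1\cdots$ determines a single point $x_s\in\bigcap_jB_{s_0\cdots s_{j-1}}$. Writing $\sigma$ also for the shift, we have $f(x_s)=x_{\sigma s}$. If $s$ and $s'$ first differ in position $j$, then
\begin{equation}\label{Edist}
\deg(x_s-x_{s'})=1-(m-1)j.
\end{equation}

Counting degrees now locates the roots of several polynomials.
\begin{itemize}
\item The polynomial $f^J$ has one root in each $B_w$ with $w$ of length $J$.
\item For $i\geq0$, $d\geq1$ and $\zeta\in\bmu_m$, the roots of $f^{i+d}-\zeta f^i$ are the $m^{i+d}$ points $x_s$ with
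\begin{equation}\label{Eroots}
s_{i+d}=\zeta s_i,\qquad s_{l+d}=s_l\quad\text{for all }l>i.
\end{equation}
\item The roots of $\Phi_n$ are the $x_s$ with $s$ of exact period $n$.
\end{itemize}
The substitution $t\mapsto\zeta t$ fixes $c$ and sends $x_s$ to $x_{\zeta s}$. So the set of itineraries of a factor of $\Phi_n$ in $k[c][x]$ is stable under multiplication by $\bmu_m$.

The next lemma is an explicit form of the usual lower bound for averages of dynamical Green's functions; compare \cite{Baker}.

\begin{lemma}\label{Ldisc}
If $S$ is a set of $N\geq 1$ sequences, then the sum of $\deg(x_s-x_{s'})$ over ordered pairs of distinct elements of $S$ is at most $(m-1)N\log_mN$.
\end{lemma}

\begin{proof}
Let $N_w$ count the elements of $S$ that begin with $w$. By \eqref{Edist}, the sum equals
\[
N(N-1)-(m-1)\sum_{j\geq1}\ \sum_{w\in\bmu_m^j}N_w(N_w-1).
\]
Write $\log_mN=h+\vartheta$ with $h\in\ZZ$ and $0\leq\vartheta<1$. Discard the terms with $j>h$, and use $\sum_wN_w^2\geq N^2/m^j$ for the others. This gives the upper bound $N\bigl(m^\vartheta-1+(m-1)h\bigr)$. By convexity, $m^\vartheta-1\leq(m-1)\vartheta$.
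\end{proof}

\subsection{The branch polynomial}

We use three known facts. Write $\overline\Delta$ for the reduction of $\Delta_{n,n}$ modulo $p$.

\begin{prop}\label{Pknown}\
\begin{enumerate}
\item The polynomial $\Delta_{n,n}$ has no repeated roots, and its leading coefficient is prime to $p$.
\item Choose a point $\alpha_i$ in each cycle of exact period $n$ of $f$ in characteristic $0$, and let $L_i$ be the monic polynomial whose roots form that cycle. Then $\Delta_{n,n}$ equals $\prod_{i\neq j}L_j(\alpha_i)$ times a unit of $\ZZ[c,\alpha_1,\alpha_2,\dots]$.
\item The reduction of $Y_0(n)$ is smooth above every $c_0\in k$ that is not a multiple root of $\overline\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite[Theorem 4.1]{LS} and \cite[p.~331]{Morton}. Part (2) is \cite[Theorem A]{MV}; see also \cite[\S3.4]{DKOPRW}. In (3), at most one branch point specializes to $c_0$, so \cite[Corollary 5.4]{DKOPRW} applies, as in the proof of \cite[Proposition 6.5]{DKOPRW}.
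\end{proof}

In characteristic $0$, the series $x_s$ have coefficients in $\ZZ[\bmu_m,1/m]$. The identity in (2) therefore reduces modulo $\mfp$ to the same identity among the periodic points over $k(c)$.

\section{Components of small degree}\label{Ssmall}

In this section we prove Theorem \ref{TB}. We count the branches of a component in each disc $B_w$, and subtract the counts for suitable powers of the polynomials $f^{i+d}-\zeta f^i$. The first nonzero Fourier coefficient of the difference turns out to be both small and highly divisible by $p$.

\subsection{A congruence}

Let $\theta$ be a complex function on words of length $J$. We extend it to shorter words by summing over all continuations. For $b=(b_0,\dots,b_{J-1})\in(\ZZ/m\ZZ)^J$, put
\[
\widehat\theta(b)=\sum_{w\in\bmu_m^J}\theta(w)\prod_iw_i^{-b_i}.
\]
Let $|b|$ be the sum of the representatives of the $b_i$ in $\{0,\dots,m-1\}$. The function $\theta$ vanishes on words of length $j$ if and only if $\widehat\theta(b)=0$ for all $b$ supported in $[0,j)$.

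\begin{prop}\label{Pcong}
Let $Q$ be a quotient of polynomials in $k[c][x]$ that are monic in $x$ and have all their roots in $\bigcup_{w\in\bmu_m^J}B_w$. Let $\theta(w)$ be the number of zeros minus the number of poles of $Q$ in $B_w$. Suppose that $\theta$ vanishes on words of length $j$, where $0\leq j<J$. If $b$ is supported in $[0,j]$ and $|b|>m$, then $\widehat\theta(b)\in\mfp$.
\end{prop}

\begin{proof}
Put $\xi_i=f^i(x)/t$, so that $\xi_i^m=1+u\xi_{i+1}$. For $e\in\{0,\dots,m-1\}^j$, write $\xi^e=\xi_0^{e_0}\cdots\xi_{j-1}^{e_{j-1}}$. Each integer is the $x$-degree of exactly one product $\xi^e\xi_j^{-a}$ with $a\in\ZZ$. So every element of $L((1/x))$ has a unique expansion
\[
\sum_{e,a}\gamma_{e,a}\,\xi^e\xi_j^{-a},\qquad \gamma_{e,a}\in L,
\]
with $a$ bounded below. The elements with all $\gamma_{e,a}\in O$ form a ring $\mathcal A$. For each word $w$ of length $j$ there is a ring homomorphism
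\[
\operatorname{red}_w\colon\mathcal A\to k((1/X)),
\]
which reduces coefficients modulo $1/t$, sends $\xi_i$ to $w_i$ for $i<j$, and sends $\xi_j$ to $X$.

We first show that $Q\in\mathcal A$ and compute its reductions. Let $y,y'\in B_{w'}$, where $w'$ has length $j$. Put $\eta_i=f^i(y)/t$ and $\eta_i'=f^i(y')/t$, and define
\[
E(x)=\prod_{i<j}\frac{\xi_i^m-\eta_i^m}{\xi_i-\eta_i}\in\mathcal A .
\]
The product telescopes to give $(\xi_0-\eta_0)E(x)=u^j(\xi_j-\eta_j)$. Moreover $\operatorname{red}_wE=0$ for $w\neq w'$, while $\operatorname{red}_{w'}E$ is the nonzero constant $\prod_i m(w_i')^{m-1}$. This constant is also the residue of $E(y')\in O$. Hence
\[
\frac{x-y'}{x-y}=1-\frac{E(x)}{E(y')}\cdot\frac{\eta_j'-\eta_j}{\xi_j-\eta_j}\in\mathcal A .
\]
This element reduces to $1$ at $w\neq w'$. At $w'$ it reduces to $(X-\bar\eta_j')/(X-\bar\eta_j)$, where bars denote residues. Since $\theta$ vanishes on words of length $j$, the function $Q$ is a product of such ratios. So $Q\in\mathcal A$, and
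\[
Q_w:=\operatorname{red}_wQ=\prod_{\eps\in\bmu_m}(1-\eps/X)^{\theta(w\eps)} .
\]

On the other hand, $Q$ lies in $k[c]((1/x))$, and each $t^{|e|-a}\xi^e\xi_j^{-a}$ is a series in $k[c]((1/x))$ with leading coefficient $1$. The coefficients of $Q$ thus satisfy $\gamma_{e,a}\in t^{|e|-a}k[c]$. As they also lie in $O$, they vanish when $|e|>a$. Therefore the coefficient of $X^{-a}$ in $Q_w$ is a polynomial in $w_0,\dots,w_{j-1}$ of total degree at most $a$. Since $Q_w$ has constant term $1$, the same is true of
\[
\frac{X}{Q_w}\frac{dQ_w}{dX}=\sum_{a\geq1}p_a(w)X^{-a},\qquad\text{where } p_a(w)=\sum_\eps\theta(w\eps)\eps^a .
\]

If $b_j=0$, then $\widehat\theta(b)=0$. Otherwise put $a=m-b_j$, with $1\leq b_j\leq m-1$. The image of $\widehat\theta(b)$ in $k$ is $\sum_wp_a(w)\prod_{i<j}w_i^{-b_i}$. It vanishes by orthogonality of characters, because $b_0+\dots+b_{j-1}>a$.
\end{proof}

\begin{cor}\label{Ccong}
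In the setting of Proposition \ref{Pcong}, suppose that $b$ is supported in $[0,j]$ and has at least three nonzero entries. Then $\widehat\theta(b)\overline{\widehat\theta(b)}\in p\,\ZZ[\bmu_m]$.
\end{cor}

\begin{proof}
Since $\theta$ takes integer values, the Galois conjugates of $\widehat\theta(b)\overline{\widehat\theta(b)}$ are the products $\widehat\theta(vb)\widehat\theta(-vb)$ with $v\in(\ZZ/m\ZZ)^\times$. We have $|vb|+|{-vb}|\geq3m$, so one of the two factors lies in $\mfp$. Thus $\widehat\theta(b)\overline{\widehat\theta(b)}$ lies in every prime above $p$, and $p$ is unramified.
\end{proof}

\subsection{Proof of Theorem \ref{TB}}

Let $P\in k[c][x]$ be a monic irreducible factor of $\Phi_n$, with $x$-degree $N\leq4\sqrt p/(9\Lambda^2)$, and let $S$ be its set of itineraries. We must show that $P=\Phi_n$. Put
\[
\ell=\lceil\log_2(4\sqrt p)\rceil,\qquad J=3\ell .
\]
Then $J<\frac32\Lambda$, so that
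\begin{equation}\label{Esmall}
J^2N<\sqrt p\leq 2^{\ell-2}.
\end{equation}
For a word $w$ of length $J$, let $\chi(w)$ be the number of elements of $S$ that begin with $w$. We have $|\widehat\chi(b)|\leq N$ for all $b$. Since $S$ is stable under $\bmu_m$, we have $\widehat\chi(b)=0$ unless $m$ divides $|b|$.

\smallskip\noindent\emph{Step 1: removing the coefficients with two nonzero entries.}
For $i+d<J$, let $\pi_{i,d,\zeta}(w)$ be $m^{-(i+d)}$ times the number of roots of $f^{i+d}-\zeta f^i$ in $B_w$. This number of roots is $0$ or $1$. Call $b$ \emph{$d$-balanced} if its entries sum to zero over each residue class of indices modulo $d$. By \eqref{Eroots}, $\widehat\pi_{i,d,\zeta}(b)=\zeta^{b_i}$ if $b$ is $d$-balanced and supported in $[i,J)$, and $\widehat\pi_{i,d,\zeta}(b)=0$ otherwise.

For nonzero $a\in\ZZ/m\ZZ$, let $b(i,d,a)$ have entry $a$ at $i$, entry $-a$ at $i+d$, and no other nonzero entry. Define
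\[
\alpha_{i,d,a}=\sum_{e\mid d}\mu(d/e)\,\widehat\chi\bigl(b(i,e,a)\bigr),\qquad
\beta_{i,d,\zeta}=\frac1m\sum_{a\neq0}\zeta^{-a}\alpha_{i,d,a}.
\]
Both have absolute value at most $dN$. The algebraic integer $m\beta_{i,d,\zeta}$ is fixed by every Galois automorphism, so it lies in $\ZZ$. Put
\[
\theta=\chi-Nm^{-J}-\sum_{i+d<J}\ \sum_{\zeta\in\bmu_m}\beta_{i,d,\zeta}\,\pi_{i,d,\zeta}.
\]
Then $\widehat\theta(0)=0$. If the first nonzero entry of $b$ is $b_i=a$, then
\begin{equation}\label{Ehat}
\widehat\theta(b)=\widehat\chi(b)-\sum_d\alpha_{i,d,a},
\end{equation}
where $d$ runs over the integers with $1\leq d<J-i$ for which $b$ is $d$-balanced. The vector $b(i,d,a)$ is $e$-balanced exactly when $e\mid d$. So M\"obius inversion shows that $\widehat\theta(b)=0$ whenever $b$ has at most two nonzero entries. For every $b$, equations \eqref{Ehat} and \eqref{Esmall} give
\[
\widehat\theta(b)\in\ZZ[\bmu_m],\qquad|\widehat\theta(b)|\leq J^2N<\sqrt p.
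\]

\smallskip\noindent\emph{Step 2: $\theta=0$.}
The function $m^J\theta$ counts the zeros and poles of
\[
Q=P^{m^J}\,(f^J)^{-N}\prod_{i,d,\zeta}\bigl(f^{i+d}-\zeta f^i\bigr)^{-m^{J-i-d}\beta_{i,d,\zeta}},
\]
and all the exponents are integers. We know that $\theta$ vanishes on the empty word. Suppose that it vanishes on words of length $j<J$. Let $b$ be supported in $[0,j]$, with at least three nonzero entries. By Corollary \ref{Ccong}, and since $p\nmid m$, the number $|\widehat\theta(b)|^2/p$ is an algebraic integer. Its conjugates are the numbers $|\widehat\theta(vb)|^2/p$, all less than $1$, so it is zero. Hence $\theta$ vanishes on words of length $j+1$, and the claim follows by induction.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\Pi=\sum_{i+d<\ell}\sum_\zeta\beta_{i,d,\zeta}\pi_{i,d,\zeta}$. For given $w$, $i$ and $d$, at most one $\zeta$ has $\pi_{i,d,\zeta}(w)\neq0$. By Step 2 and \eqref{Esmall},
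\begin{equation}\label{Eapprox}
|\chi(w)-\Pi(w)|\leq Nm^{-J}+\sum_{j=\ell}^{J-1}j^2Nm^{-j}<2^{1-\ell}J^2N<\frac12 .
\end{equation}
If $i+d<\ell$ and $\pi_{i,d,\zeta}(w)\neq0$, then the word $w_\ell\cdots w_{3\ell-1}$ has period $d$. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $d+d'$ with periods $d$ and $d'$ also has period $\gcd(d,d')$.

Suppose first that $n\geq\ell$, and let $s\in S$. If every block of $2\ell$ consecutive letters of $s$ had a period less than $\ell$, then the theorem of Fine and Wilf, applied to the overlaps, would show that successive blocks have the same least period. Then $s$ would have a period less than $\ell$, which is false. So some block has no such period. The images of our component under powers of $\sigma$ also have degree $N$, so we may assume that this block is $s_\ell\cdots s_{3\ell-1}$. For $w=s_0\cdots s_{J-1}$ we then have $\Pi(w)=0$ and $\chi(w)\geq1$, contradicting \eqref{Eapprox}.

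Thus $n<\ell$. Let $s$ be any sequence of exact period $n$, and let $w=s_0\cdots s_{J-1}$. For $i+d<\ell$, the same theorem shows that $\pi_{i,d,\zeta}(w)\neq0$ exactly when $n\mid d$ and $\zeta=1$. So $\Pi(w)$ does not depend on $s$. By \eqref{Eapprox}, neither does the integer $\chi(w)$. But $\chi(w)$ is $1$ if $s\in S$ and $0$ otherwise. Hence $P=\Phi_n$. \qed

\section{Irreducibility at primes dividing the discriminant}\label{Sdisc}

In this section we prove Theorem \ref{TA}. Two parts of a reducible reduction meet often, and their intersections force roots of $\Delta_{n,n}$ to collide. The study of hypothetical factors of $\Phi_n$ through their expansions at infinity goes back to \cite{Bousch} and \cite{Morton}. Let $\omega(n)$ be the number of primes dividing $n$.

\begin{prop}\label{Pineq}
Let $n\geq12$. Suppose that $\Phi_n=P_1P_2$ in $k[c][x]$, where the $P_i$ are monic and nonconstant, and the roots of each are permuted by $f$. Let $N=nr$ be the $x$-degree of $P_1$. Then
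\[
\ord_pD_{n,n}\geq\frac{m-1}m\left(r\log_m\frac{m^n}N-\min\{\omega(n)r,\ m^{n/2}\}\right).
\]
\end{prop}

\begin{proof}
Let $R=\Res_x(P_1,P_2)$, a nonzero element of $k[c]$. We first show that
\begin{equation}\label{Eval}
\ord_pD_{n,n}\geq\frac1n\deg_cR=\frac{\deg R}{mn}.
\end{equation}
Let $c_0$ be a root of $R$, and extend the valuation $\ord$ at $c_0$ to $\overline{k(c)}$. Periodic points are integral over $k[c]$. For two of them, $y$ and $y'$, the difference $y-y'$ divides $f(y)-f(y')$. Going around the cycles shows that the two differences have the same valuation. It follows that $\ord\Res_x(L_i,L_j)=n\ord L_j(\alpha_i)$ for $i\neq j$. Proposition \ref{Pknown}(2) now gives
\[
\ord\overline\Delta\geq\frac2n\ord R.
\]
Two components of the reduction of $Y_0(n)$ meet above $c_0$, so $\ord\overline\Delta\geq2$ by Proposition \ref{Pknown}(3). Therefore $\ord\overline\Delta-1\geq\frac1n\ord R$.

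By Proposition \ref{Pknown}(1), $D_{n,n}$ is a $p$-adic unit times the determinant of multiplication by $\Delta_{n,n}'$ on $\ZZ_p[c]/(\Delta_{n,n})$. The corank of this map modulo $p$ yields
\begin{equation}\label{Egcd}
\ord_pD_{n,n}\geq\deg_c\gcd(\overline\Delta,\overline\Delta{}')\geq\sum_{\overline\Delta(c_0)=0}(\ord_{c_0}\overline\Delta-1).
\end{equation}
This proves \eqref{Eval}.

Next we bound $\deg R$ from below. Write $f^n-x=P_1P_2\Psi$, where $\Psi$ is the product of the $\Phi_d$ over the proper divisors $d$ of $n$. At each root of $P_1$, the derivative $(f^n)'-1$ has degree $n(m-1)$. Hence
\[
n(m-1)N=\deg\disc_xP_1+\deg R+\deg\Res_x(P_1,\Psi).
\]
By Lemma \ref{Ldisc}, the first term on the right is at most $(m-1)N\log_mN$.

The polynomial $\Psi$ divides $\prod_{q}(f^{n/q}-x)$, where $q$ runs over the primes dividing $n$. All resultants below are nonzero elements of $k[c]$, so they have nonnegative degree. It therefore suffices to bound $\deg\Res_x(P_1,f^e-x)$ for $e=n/q$. This degree is at most $N$, since $\deg(f^e(x_s)-x_s)\leq1$. Also, $P_1$ divides $(f^n-x)/(f^e-x)$. At a root of $f^e-x$ with multiplier $\lambda$, this quotient takes the value $1+\lambda+\dots+\lambda^{q-1}$, of degree $(m-1)(n-e)$. So the degree in question is also at most $(m-1)(n-e)m^e$. For $n\geq12$,
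\[
\sum_q\Bigl(1-\frac1q\Bigr)m^{n/q}\leq\frac12m^{n/2}+2m^{n/3}\leq m^{n/2}.
\]
Thus $\deg\Res_x(P_1,\Psi)\leq\min\{\omega(n)N,\ (m-1)nm^{n/2}\}$. Substituting in \eqref{Eval} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Suppose that $Y_0(n)_k$ is reducible. Then there is a factorization as in Proposition \ref{Pineq} with $N\leq m^n/2$. Put $v=\ord_pD_{n,n}$ and $\rho=\log_m(m^n/N)$. We claim that
\begin{equation}\label{Eclaim}
v\geq\max\left\{\frac n4,\ \frac N{4\log_2N}\right\}.
\end{equation}
Since $n\geq16$, we have $\omega(n)\leq n/8$ and $\log_2(3n)\leq3n/8$.

Assume first that $N\leq m^{3n/4}$. Then $\rho\geq n/4$, so
\[
v\geq\tfrac12r(\rho-\omega(n))\geq N/16.
\]
As $N\geq16$, this gives the second bound in \eqref{Eclaim}. It also gives the first when $r\geq4$. When $r\leq3$, we have $\rho-\omega(n)\geq n-\log_2(3n)-n/8\geq n/2$, and again $v\geq n/4$.

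Now assume that $N>m^{3n/4}$. The function $N\log_m(m^n/N)$ is concave in $N$. It is at least $\frac n4m^{3n/4}$ at both $N=m^{3n/4}$ and $N=m^n/2$. Hence $r\rho\geq\frac14m^{3n/4}\geq4m^{n/2}$, and so
\[
v\geq\tfrac38r\rho\geq n/4.
\]
Moreover $\rho\geq\log_m2$ and $n<\frac43\log_mN$, whence $r\rho\geq3N/(4\log_2N)$. This proves \eqref{Eclaim}.

Finally, $Y_1(n)_k$ is reducible, so $N>4\sqrt p/(9\Lambda^2)$ by Theorem \ref{TB}. Therefore
\[
\frac N{4\log_2N}\geq\frac{\min\{N,64p\}}{4\Lambda}\geq\frac{\sqrt p}{9\Lambda^3},
\]
which together with \eqref{Eclaim} contradicts the hypothesis.
\end{proof}

\begin{rem}\label{Rsharper}
The proof gives $v\geq n$ when $r\geq16$. For $r<16$, Proposition \ref{Pineq} gives $v\geq\frac{m-1}mrn-O(\log n)$. So $n/4$ may be replaced by $\frac{m-1}mn-O(\log n)$ in Theorem \ref{TA}. If $m=2$ and $n$ is odd, then $s\mapsto-s$ fixes no cycle, so $r$ is even and one obtains $n-O(\log n)$. The computations reported at the end of \cite[\S8]{DKOPRW} had suggested the bounds $n/4$ for even $n$ and $n/2$ for odd $n$.
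\end{rem}

\section{The number of components}\label{Scount}

In this section we assume that $p\nmid m(m-1)$, and we prove Theorem \ref{TC}. We construct a polynomial relation between $x_s$ and $y_s=dx_s/dt$ that holds on all components of small degree. The use of the derivative, and the resulting exponent $2+\eps$, follow the height inequalities of Vojta \cite{Vojta} and Kim \cite{Kim}. The construction is an instance of the determinant method of \cite{BP}.

The map
\[
F(x,y)=\bigl(f(x),\ mx^{m-1}y-mt^{m-1}\bigr)
\]
sends $(x_s,y_s)$ to $(x_{\sigma s},y_{\sigma s})$. We fix an integer $r\geq3$ throughout.

\subsection{A determinant estimate}

\begin{lemma}\label{Ldet}
Let $h\geq1$, $H=m^h$ and $M=rH$. Evaluate the $M$ monomials $x^ay^b$, with $0\leq a<H$ and $0\leq b<r$, at any $M$ points $(x_s,y_s)$. The resulting determinant has degree at most
\[
M\left(mr^2-\tfrac12(m-1)(r-2)h\right).
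\]
\end{lemma}

\begin{proof}
Put $z_s=x_s/t$, so that $(z_s,y_s)\in O^2$. Let $\mathcal F$ be the $(1/t)$-adic completion of the module of polynomials in $O[z,y]$ of degree less than $r$ in $y$. If $s_0=\eps$ and $(z',y')=(z_{\sigma s},y_{\sigma s})$, then
\[
z_s=\eps(1+uz')^{1/m}=\eps+uU_\eps(z'),\qquad y_s=z_s^{1-m}(1+uy'/m)=\eps+uV_\eps(z',y').
\]
Here $U_\eps,V_\eps\in\mathcal F$, and $V_\eps$ has degree at most $1$ in $y'$.

Let $\psi(K)$ be the least possible sum of the total degrees of $K$ distinct monomials $z^ay^b$ with $b<r$. Take any number of sequences and equally many elements of $\mathcal F$, and let $K_w$ count the sequences that begin with $w$. We claim that the determinant of values has degree at most
\begin{equation}\label{Etree}
-(m-1)\sum_{j=1}^h\ \sum_{w\in\bmu_m^j}\psi(K_w).
\end{equation}
This is clear for $h=0$. For the inductive step, group the rows by first letter and use Laplace expansion. In a minor belonging to the letter $\eps$, expand each function as $\sum g_{a,b}u^{a+b}U_\eps^aV_\eps^b$, with $g_{a,b}\in O$ and $b<r$. The minor becomes a convergent $O$-linear combination of determinants formed from distinct functions $U_\eps^aV_\eps^b\in\mathcal F$ at the shifted sequences, with every coefficient divisible by $u^{\psi(K_\eps)}$. The claim follows by induction.

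If $K_b$ of the $K$ monomials have $y$-exponent $b$, their degrees sum to at least
\[
\sum_{b<r}\left(\binom{K_b}2+bK_b\right)=\frac12\sum_{b<r}\Bigl(\bigl(K_b+b-\tfrac12\bigr)^2-\bigl(b-\tfrac12\bigr)^2\Bigr).
\]
By the Cauchy--Schwarz inequality, $\psi(K)\geq K^2/(2r)+(r-2)K/2-r^3$. Apply this to our $M$ sequences, using $\sum_wK_w^2\geq M^2/m^j$. We find that \eqref{Etree} is at most
\[
-\tfrac12M(H-1)-\tfrac12(m-1)(r-2)hM+mr^2M.
\]
Replacing $z^ay^b$ by $x^ay^b=t^az^ay^b$ adds $\frac12M(H-1)$ to the degree.
\end{proof}

\subsection{A zero estimate}

Call an irreducible curve in the $(x,y)$-plane over $\overline L$ \emph{horizontal} if it dominates the $x$-line.

\begin{lemma}\label{Lnoper}
No horizontal curve is mapped into itself by an iterate of $F$.
\end{lemma}

\begin{proof}
Suppose that $F^e$ preserves such a curve, and let $E\in\overline L(x)[y]$ be its monic equation, of degree $\delta$. Write $F^e(x,y)=(f^e(x),\lambda y+\tau)$ with $\lambda=(f^e)'$. Comparing degrees in $y$ gives $E\circ F^e=\lambda^\delta E$.

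Let $x_s$ be a periodic point whose cycle avoids the poles of the coefficients of $E$. The roots of $E(x_s,y)$ are preserved by an affine map that fixes $y_s$ and has a multiplier of positive degree. So $E(x_s,y)=(y-y_s)^\delta$. Let $q$ be the largest power of $p$ dividing $\delta$. The coefficient of $y^{\delta-q}$ provides $\varphi\in\overline L(x)$ with $\varphi(x_s)=y_s^q$ on all but finitely many cycles. Hence
\[
\varphi(f(x))=m^q\bigl(x^{(m-1)q}\varphi(x)-t^{(m-1)q}\bigr).
\]
We may assume that $q$ is the least power of $p$ for which this equation has a solution.

The set of finite poles of $\varphi$ contains its own preimage under $f$. Each of its points would then have a single preimage, which is impossible because $c\neq0$. So $\varphi$ is a polynomial, necessarily of degree $q$. If $q>1$, differentiating shows that $\varphi'$ is zero or has degree $q-1$. The latter cannot happen, as $p\mid q$. Thus $\varphi$ is a $p$-th power, against the minimality of $q$. So $q=1$, and the leading coefficients give $m=1$ in $k$. This contradicts $p\nmid m-1$.
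\end{proof}

\begin{lemma}\label{Lzero}
Let $\Sigma$ be a finite set of periodic sequences, stable under $\sigma$. Suppose that a nonzero $G\in\overline L[x,y]$, with $\deg_xG<H$ and $\deg_yG<r$, vanishes at $(x_s,y_s)$ for all $s\in\Sigma$. Then $|\Sigma|\leq4r^3m^rH$.
\end{lemma}

\begin{proof}
The vertical components of $G=0$ contain fewer than $H$ of the points. There are fewer than $r$ horizontal components; let $Z$ be one. If $G\circ F^e$ vanished on $Z$ for all $0\leq e<r$, then two of the curves $F^e(Z)$ would have the same closure, contrary to Lemma \ref{Lnoper}. So some $G\circ F^e$ with $e<r$ does not vanish on $Z$. It does vanish at all our points, and its bidegree is at most $(2rm^rH,r)$. By B\'ezout's theorem on $\PP^1\times\PP^1$, the curve $Z$ contains at most $3r^2m^rH$ of the points.
\end{proof}

\subsection{Proof of Theorem \ref{TC}}

Let $\Sigma$ be the set of itineraries of finitely many periodic points of degree at most $N$ over $k(c)$. We may enlarge it to be stable under $\sigma$ and under conjugation over $k(t)$. Let $h$ be the least positive integer with
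\begin{equation}\label{Eh}
\kappa:=mr^2-\tfrac12(m-1)(r-2)h<-(r-1)(m-1)\log_mN.
\end{equation}
Then $H=m^h$ is at most $N^{2+2/(r-2)}$ times a constant depending on $m$ and $r$. By Lemma \ref{Lzero}, part (1) follows on taking $r$ large, once we find a nonzero combination $G$ of the monomials of Lemma \ref{Ldet} that vanishes on $\Sigma$.

We may assume that these $M$ monomials are linearly independent over $L$ as functions on $\Sigma$, since otherwise we are done. Choose $M$ elements of $\Sigma$ for which the determinant has the largest degree. We use Mahler's form of Minkowski's theorem \cite{Mahler}: given $M$ independent linear forms in $M$ variables over $L$ whose determinant has degree at most $M\kappa$, there is a nonzero vector in $k[t]^M$ at which all of them have degree at most $\kappa$. With Lemma \ref{Ldet}, this gives a nonzero $G\in k[t][x,y]$ such that $\deg G(x_s,y_s)\leq\kappa$ at the chosen elements. By maximality and Cramer's rule, the same bound holds on all of $\Sigma$.

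Let $P\in k[t][x]$ be the minimal polynomial of one of the points $x_s$, and let $N'\leq N$ be its degree. At its roots we have $y_s=-P_t(x_s)/P_x(x_s)$, where the subscripts denote partial derivatives. So
\[
\prod_{P(x_s)=0}P_x(x_s)^{r-1}G(x_s,y_s)
\]
lies in $k[t]$. By Lemma \ref{Ldisc} and \eqref{Eh}, its degree is at most $N'\bigl((r-1)(m-1)\log_mN'+\kappa\bigr)<0$. The product is therefore zero. As $P$ is irreducible and separable, $G(x_s,y_s)=0$ at every root of $P$. This proves (1).

For (2), at most $m^{n/2}$ components have degree greater than $m^{n/2}$. By (1), the number of components with degree in $(N/2,N]$ is at most $2CN^{1+\eps}$. Summing over powers of two $N\leq2m^{n/2}$, and enlarging $C$, gives the bound. \qed

\section{Bad reduction at primes dividing the discriminant more than once}\label{Sbad}

In this section $m=2$. The singular points that we exhibit lie above $c=0$, where the periodic points are roots of unity.

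\begin{proof}[Proof of Theorem \ref{TD}]
Choose a multiple $e$ of $p-1$ with $e>\max\{6,p-1\}$. By Zsigmondy's theorem \cite{Zsigmondy}, there is a prime $\ell$ modulo which $2$ has order $e$. It is odd and different from $p$. Let $n=e\ell^b$ with $b\geq1$, and let $\ell^a$ be the exact power of $\ell$ dividing $2^n-1$. Then $2$ has order $n$ modulo $\ell^a$, and $\ell^{a-1}$ exactly divides $2^{n/\ell}-1$.

Let $\zeta\in k$ have order $\ell^a$. It has exact period $n$ under $x\mapsto x^2$, and $\zeta^{2^{n/\ell}}=\eta\zeta$ for a primitive $\ell$-th root of unity $\eta$. Since $2^{n/\ell}=1$ in $k$, the multiplier of $\zeta$ is $2^n=1$. By the chain rule,
\[
\frac{\partial f^n}{\partial c}(\zeta,0)=\sum_{i=1}^n\frac1{(f^i)'(\zeta)}=\zeta\sum_{i=1}^n2^{-i}\zeta^{-2^i}.
\]
Increasing $i$ by $n/\ell$ multiplies the $i$-th term by $\eta^{-2^i}$, and this factor depends only on $i$ modulo $n/\ell$. So the terms cancel in groups of $\ell$. Both partial derivatives of $f^n-x$ therefore vanish at $(\zeta,0)$. Near this point $f^n-x$ defines $Y_1(n)_k$, and $\langle\sigma\rangle$ acts freely. Hence $Y_0(n)$ has singular reduction.

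It remains to bound the valuation. Extend the valuation $\ord$ at $c=0$ to $\overline{k(c)}$. Since $p\mid2^n-1$, the point $\zeta$ is a root of $x^{2^n}-x$ of multiplicity at least $p\geq3$. Let $\alpha_1,\dots,\alpha_g$, with $g\geq3$, be the roots of $f^n-x$ that specialize to it. They have exact period $n$ and lie in distinct cycles. Modulo $c$ we have $x\bigl((f^n)'-1\bigr)\equiv f^n-x$, so $\ord\bigl((f^n)'(\alpha_i)-1\bigr)\geq1$. By Proposition \ref{Pknown}(2),
\[
\ord\overline\Delta\geq\sum_{i\neq j}\ord(\alpha_i-\alpha_j)=\sum_{i=1}^g\ord\bigl((f^n)'(\alpha_i)-1\bigr)\geq3 .
\]
Now \eqref{Egcd} gives $\ord_pD_{n,n}\geq2$.
\end{proof}

\begin{thebibliography}{DKO$^+$19}

\bibitem[Bak06]{Baker} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem[BP89]{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

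\bibitem[Bou92]{Bousch} T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem[DKO$^+$19]{DKOPRW} J.~R.~Doyle, H.~Krieger, A.~Obus, R.~Pries, S.~Rubinstein-Salzedo and L.~West, \emph{Reduction of dynatomic curves}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2717--2768. Numbering follows arXiv:1703.04172.

\bibitem[DP20]{DP} J.~R.~Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem[FW65]{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[Kim97]{Kim} M.~Kim, \emph{Geometric height inequalities and the Kodaira--Spencer map}, Compositio Math. \textbf{105} (1997), 43--54.

\bibitem[LS94]{LS} E.~Lau and D.~Schleicher, \emph{Internal addresses in the Mandelbrot set and irreducibility of polynomials}, SUNY Stony Brook preprint 19 (1994).

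\bibitem[Mah41]{Mahler} K.~Mahler, \emph{An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. \textbf{42} (1941), 488--522.

\bibitem[Mor96]{Morton} P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem[MV95]{MV} P.~Morton and F.~Vivaldi, \emph{Bifurcations and discriminants for polynomial maps}, Nonlinearity \textbf{8} (1995), 571--584.

\bibitem[Voj91]{Vojta} P.~Vojta, \emph{On algebraic points on curves}, Compositio Math. \textbf{78} (1991), 29--36.

\bibitem[Zsi92]{Zsigmondy} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
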